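\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\usepackage[all]{xy}

\newtheorem*{mainthm}{Acyclicity Theorem}
\newtheorem*{addprop}{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notn}{Notation}
\newtheorem*{conv}{Convention}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\WE}{\mathcal W}
\newcommand{\Fib}{\mathcal F}
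\newcommand{\Cof}{\mathcal C}
\newcommand{\2}{\mathbf 2}
\newcommand{\rlp}[1]{{#1}^\boxslash}
\newcommand{\llp}[1]{{}^\boxslash{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}
\title{An elementary proof of the acyclicity theorem for induced model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An accessible model structure can be induced along a left or a right adjoint between locally presentable categories exactly when an acyclicity condition holds, and the induced structure is again accessible. This was stated by Hess, K\k{e}dziorek, Riehl, and Shipley, and correct proofs were supplied by Garner, K\k{e}dziorek, and Riehl. We give a simpler, self-contained proof. In both directions we write down a small category of generating arrows and run the small object argument. One lemma, proved by forming the colimit of a countable chain, shows that there are enough generators. No double categories, limit theorems for accessible categories, or adjoint functor theorems are needed.
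\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{model structure} on a bicomplete category $\M$ is given by classes $\Fib$, $\Cof$, and $\WE$ of \emph{fibrations}, \emph{cofibrations}, and \emph{weak equivalences}, where $\WE$ has the 2-of-3 property and both $(\Cof\cap\WE,\Fib)$ and $(\Cof,\Fib\cap\WE)$ are weak factorization systems. It is \emph{accessible} when $\M$ is locally presentable and the two factorizations can be performed by accessible functors.

In the presence of adjunctions
\[ \xymatrix@C=4pc{ \K \ar@<1ex>[r]^V \ar@{}[r]|\perp & \M \ar@<1ex>[l]^G \ar@<1ex>[r]^F\ar@{}[r]|\perp & \C, \ar@<1ex>[l]^U}\]
one may ask for a \emph{right-induced} model structure on $\C$, with fibrations $U^{-1}\Fib$ and weak equivalences $U^{-1}\WE$, or for a \emph{left-induced} model structure on $\K$, with cofibrations $V^{-1}\Cof$ and weak equivalences $V^{-1}\WE$. The difficulty is to factor morphisms. For combinatorial $\M$ this is classical on the right, and on the left it was achieved by Makkai and Rosick\'y \cite{makkai-rosicky}. The general answer is the main theorem of \cite{hkrs}, which we state after fixing some notation.

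\begin{notn}
A morphism $x=(x_0,x_1)\colon j\to q$ in an arrow category $\D^\2$ is regarded as a lifting problem
\[ \xymatrix{ \cdot \ar[d]_j \ar[r]^{x_0} & \cdot \ar[d]^{q} \\ \cdot \ar[r]_{x_1} \ar@{-->}[ur]^{d} & \cdot}\]
whose \emph{solutions} are the maps $d$ with $dj=x_0$ and $qd=x_1$. We write $j\boxslash q$ if all such problems have solutions. The classes of maps with the left and right lifting property against a class $\X$ are denoted $\llp{\X}$ and $\rlp{\X}$. A functor and its extension to arrow categories have the same name.
\end{notn}

\begin{mainthm}[Corollary \ref{cor:main}]
Let $(\M,\Fib,\Cof,\WE)$ be an accessible model category, and let $V\dashv G$ and $F\dashv U$ be adjunctions as above, with $\K$ and $\C$ locally presentable.
\begin{enumerate}
\item $\C$ admits the right-induced model structure if and only if
\[\llp{(U^{-1}\Fib)}\subset U^{-1}\WE.\]
\item $\K$ admits the left-induced model structure if and only if
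\[\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE.\]
\end{enumerate}
In either case the induced model structure is accessible, and its two weak factorization systems underlie accessible algebraic weak factorization systems.
\end{mainthm}

The last clause is the meaning given to ``accessible'' in \cite{hkrs}. We assume only the weaker form of accessibility and deduce the stronger one.

The argument of \cite{hkrs} rests on the double-categorical theory of Bourke and Garner \cite{bourke-garner}. Garner, K\k{e}dziorek, and Riehl \cite{gkr} found an error in it and gave two correct proofs. One repairs the original argument. The other, the simplest proof known to us, introduces categories of \emph{cloven} left and right maps. It shows that they are locally presentable by the Limit Theorem of Makkai and Par\'e \cite{makkai-pare}, and pulls them back along $V$ and $U$ using theorems of Joyal and Street \cite{joyal-street} and of Bird \cite{bird}. The resulting forgetful functors have adjoints, whose counit and unit are then normalized and shown, by means of a lemma on extending cleavages, to give the factorizations. To make these factorizations algebraic one appeals in addition to a theorem of Rosick\'y \cite[Theorem 4.3]{rosicky}, and through it to Garner's small object argument \cite{garner}.

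We show that the last of these tools, the small object argument, does nearly all of the work by itself. Given an accessible weak factorization system $(\cL,\cR)$ on $\M$, let $\J$ be the category of $\lambda$-presentable arrows of $\K$ equipped with a cleavage on their image under $V$, for a suitable cardinal $\lambda$. Write $\Coh(\J)$ for the class of maps that lift coherently against $\J$. We prove that
\[ G\cR\ \subset\ \Coh(\J)\ \subset\ \rlp{(V^{-1}\cL)}. \]
The first inclusion is a one-line formula, and the second comes from a countable chain. Together they say that the factorization generated by $\J$ is the left-induced one. For $V=\mathrm{id}$ they give $\Coh(\J)=\cR$, so that $F\J$ generates the right-induced one. Everything specific to the theorem is thus contained in the two lemmas of \S\ref{ssec:cloven}.

The ingredients have a history. The notion of cleavage is taken from \cite{gkr}. Applying Garner's argument to a small dense category of cloven maps is Rosick\'y's idea: it is how he proves \cite[Theorem 4.3]{rosicky}, which is our case $V=\mathrm{id}$. See also \cite[Proposition 5.3]{rosicky} and, for a treatment that keeps track of cardinals, Henry \cite[Appendix B]{henry}. The countable chain is a L\"owenheim--Skolem argument of a kind that goes back to Ulmer; see Positselski \cite[\S\S3--4]{positselski}. Our contribution is to observe that the displayed inclusions settle left induction, and to prove them directly.

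In Section \ref{sec:background} we recall the definitions and reduce the theorem to a question about factorizations. Section \ref{sec:induction} contains a short proof of the small object argument in the form we need, followed by the two lemmas and the proof of the theorem. The addendum verifies that the factorizations are algebraic. Both \S\ref{ssec:soa} and the addendum reprove results of Garner, so that no step is left to a citation. A reader who knows \cite[Theorem 4.4]{garner} needs only the definitions and statements there.

\begin{conv}
We use the following basic facts about a locally presentable category \cite[Chapter 1]{adamek-rosicky}. It is bicomplete, and its arrow category is locally presentable. Any given set of objects consists of $\lambda$-presentable objects for all sufficiently large regular $\lambda$, and the category is locally $\lambda$-presentable for all sufficiently large regular $\lambda$. For such $\lambda$, the $\lambda$-presentable objects form an essentially small category, which we replace by a skeleton. They are closed under $\lambda$-small colimits, and each object is the colimit of the $\lambda$-filtered diagram of $\lambda$-presentable objects over it. Finally, a right adjoint between locally presentable categories preserves $\lambda$-filtered colimits for all sufficiently large regular $\lambda$.
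\end{conv}

\section{Accessible model categories and acyclicity}\label{sec:background}

This section is standard. We fix terminology and then explain why only the existence of factorizations is at issue.

\subsection{Accessible weak factorization systems}

A \emph{weak factorization system} is a pair of classes of maps $(\cL,\cR)$ with $\cL=\llp{\cR}$ and $\cR=\rlp{\cL}$, such that every map is a composite $ri$ with $i\in\cL$ and $r\in\cR$. A \emph{functorial factorization} on $\D$ is a functor $E\colon\D^\2\to\D$ together with a factorization
\[ \dom f\xrightarrow{Lf}Ef\xrightarrow{Rf}\cod f \]
of each map $f$, natural in $f$. We view $L$ and $R$ as endofunctors of $\D^\2$, and write $\epsilon_f=(1,Rf)\colon Lf\to f$. The factorization is \emph{accessible} if $E$, and hence $L$ and $R$, preserve $\lambda$-filtered colimits for some regular cardinal $\lambda$.

\begin{defn}
A weak factorization system $(\cL,\cR)$ on a locally presentable category is \emph{accessible} if there is an accessible functorial factorization with $Lf\in\cL$ and $Rf\in\cR$ for all $f$.
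\end{defn}

Let $(\cL,\cR)$ be a weak factorization system on $\M$. By adjunction, $V^{-1}\cL=\llp{(G\cR)}$ and $U^{-1}\cR=\rlp{(F\cL)}$. Hence in each of the pairs
\[ \big(V^{-1}\cL,\ \rlp{(V^{-1}\cL)}\big)\qquad\text{and}\qquad\big(\llp{(U^{-1}\cR)},\ U^{-1}\cR\big) \]
the two classes determine one another by lifting. These pairs are therefore weak factorization systems as soon as factorizations exist, and are then called \emph{left-induced} and \emph{right-induced}.

\subsection{The role of acyclicity}

The following reduction is the usual retract argument, as in \cite[Proposition 2.1.4]{hkrs}.

\begin{prop}\label{prop:reduction}
Let $(\M,\Fib,\Cof,\WE)$ be a model category and $V\colon\K\to\M$ a left adjoint with $\K$ bicomplete. Suppose that both weak factorization systems of $\M$ can be left-induced along $V$. Then the left-induced model structure exists if and only if $\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE$. The dual statement holds for right induction.
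\end{prop}

\begin{proof}
Put $\Cof'=V^{-1}\Cof$, $\WE'=V^{-1}\WE$, and $\Fib'=\rlp{(\Cof'\cap\WE')}$. The class $\WE'$ has the 2-of-3 property, and $(\Cof'\cap\WE',\Fib')$ and $(\Cof',\rlp{(\Cof')})$ are weak factorization systems. So the model structure exists if and only if $\rlp{(\Cof')}=\Fib'\cap\WE'$. This equality implies the stated condition.

Conversely, the condition gives $\rlp{(\Cof')}\subset\Fib'\cap\WE'$. Factor a map $f\in\Fib'\cap\WE'$ as $pi$ with $i\in\Cof'$ and $p\in\rlp{(\Cof')}$. Then $p\in\WE'$, so $i\in\Cof'\cap\WE'$ and $i\boxslash f$. It follows that $f$ is a retract of $p$, and so lies in $\rlp{(\Cof')}$.
\end{proof}

\section{Left and right induced weak factorization systems}\label{sec:induction}

In \S\ref{ssec:soa} we construct the factorization generated by a small category of arrows. In \S\ref{ssec:cloven} we define the generators and prove the two inclusions from the introduction. The theorem is deduced in \S\ref{ssec:induction}.

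\subsection{Coherent lifts and the small object argument}\label{ssec:soa}

A \emph{small category of arrows} in $\D$ is a small category $\J$ with a functor $\J\to\D^\2$, which we omit from the notation.

\begin{defn}
A \emph{lifting function} $\varphi$ for a map $q$ assigns a solution $\varphi(x)$ to each object $j\in\J$ and problem $x\colon j\to q$, in such a way that $\varphi(xa)=\varphi(x)a_1$ for every morphism $a\colon j'\to j$ of $\J$. We write $\Coh(\J)$ for the class of maps that admit a lifting function.
\end{defn}

If $\J$ is a small category of arrows in $\M$ and $F\dashv U$, then transposing problems and their solutions gives
\begin{equation}\label{eq:transpose}
\Coh(F\J)=U^{-1}\Coh(\J).
\end{equation}

The next construction is Garner's \cite{garner}, which builds on work of Kelly \cite{kelly}. We present it by generators and relations.

\begin{prop}\label{prop:soa}
Let $\J$ be a small category of arrows in a locally presentable category $\D$. There is an accessible functorial factorization $(L,R)$ on $\D$ such that $Rf\in\Coh(\J)$ and $Lf\in\llp{\Coh(\J)}$ for all $f$.
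\end{prop}

\begin{proof}
Choose a regular $\lambda$ such that every $j\in\J$ is $\lambda$-presentable in $\D^\2$. Given $f\colon X\to Y$, we define a chain of objects $f_\alpha\colon X_\alpha\to Y$ over $Y$, for $\alpha\le\lambda$, starting from $f_0=f$ and taking colimits at limit ordinals. All transition maps are denoted $\iota$. Let $X_{\alpha+1}$ be the universal object receiving a map $\iota$ from $X_\alpha$ and a map $\varphi_\alpha(x)$ from $\cod j$ for each $j\in\J$ and $x\colon j\to f_\alpha$, subject to the relations
\begin{enumerate}
\item[(a)] $\varphi_\alpha(x)j=\iota x_0$;
\item[(b)] $\varphi_\alpha(xa)=\varphi_\alpha(x)a_1$ for $a\colon j'\to j$ in $\J$;
\item[(c)] $\varphi_\alpha(\iota y)=\iota\varphi_\beta(y)$ for $\beta<\alpha$ and $y\colon j\to f_\beta$.
\end{enumerate}
The equations $f_{\alpha+1}\iota=f_\alpha$ and $f_{\alpha+1}\varphi_\alpha(x)=x_1$ respect these relations and define $f_{\alpha+1}$. Put $Ef=X_\lambda$, $Lf=\iota\colon X\to X_\lambda$, and $Rf=f_\lambda$.

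The object $X_{\alpha+1}$ is a coequalizer of maps between coproducts of $X_\alpha$ and of copowers $\D^\2(j,f_\beta)\cdot A$, where $\beta\le\alpha$ and $A$ is a domain or codomain of an object of $\J$. These maps are natural in $f$, and $\D^\2(j,-)$ preserves $\lambda$-filtered colimits. By induction, each $X_\alpha$ is a functor of $f$ that preserves $\lambda$-filtered colimits. So the factorization is functorial and accessible.

Since $\D^\2(j,Rf)=\colim_{\alpha<\lambda}\D^\2(j,f_\alpha)$, relation (c) lets us define $\varphi(\iota x)=\iota\varphi_\alpha(x)$. By (a) and (b), this is a lifting function for $Rf$.

Finally, let $q$ have a lifting function $\psi$, and let $(u,w)\colon Lf\to q$ be a problem. We claim that it has a unique solution $d$ satisfying
\begin{equation}\label{eq:solution}
d\,\varphi(x)=\psi\big(dx_0,\,w\varphi(x)\big)\qquad\text{for all } j\in\J \text{ and } x\colon j\to Rf.
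\end{equation}
The restrictions $d_\alpha$ of such a solution to the $X_\alpha$ are forced: $d_0=u$, limit stages are determined by earlier ones, and
\[ d_{\alpha+1}\iota=d_\alpha,\qquad d_{\alpha+1}\varphi_\alpha(x)=\psi\big(d_\alpha x_0,\,w\iota\varphi_\alpha(x)\big). \]
Conversely, these formulas define maps $d_\alpha$ with $qd_\alpha=w\iota$, by induction. Indeed, they respect (a) because $\psi$ gives solutions, (b) because $\psi$ is coherent, and (c) because both sides are sent to $\psi(d_\beta y_0,w\iota\varphi_\beta(y))$. Take $d=d_\lambda$.
\end{proof}

\subsection{Presentable cloven maps}\label{ssec:cloven}

Let $(\cL,\cR)$ be an accessible weak factorization system on $\M$, with accessible functorial factorization $(L,R)$. Let $V\colon\K\to\M$ have right adjoint $G$, with $\K$ locally presentable. Write $H=LV\colon\K^\2\to\M^\2$, so that $\epsilon$ gives a natural transformation $H\Rightarrow V$.

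\begin{defn}
A \emph{cleavage} of $i\in\K^\2$ is a morphism $\sigma_i\colon Vi\to Hi$ in $\M^\2$ with $\epsilon\sigma_i=1$. A \emph{cloven map} is an arrow of $\K$ with a chosen cleavage. A \emph{morphism of cloven maps} is a square $a\colon i\to i'$ with $Ha\circ\sigma_i=\sigma_{i'}\circ Va$.
\end{defn}

A cleavage has the form $(1,s)$, where $s$ solves the problem $(LVi,1)\colon Vi\to RVi$. In particular, every map in $V^{-1}\cL$ has one.

Fix an uncountable regular cardinal $\lambda$ such that $\K^\2$ is locally $\lambda$-presentable and $L$ and $G$ preserve $\lambda$-filtered colimits. Then $H$ preserves $\lambda$-filtered colimits and, by adjunction, $V\colon\K^\2\to\M^\2$ preserves $\lambda$-presentable objects. Let $\J$ be the category of cloven maps whose underlying arrow is $\lambda$-presentable in $\K^\2$. This is a small category of arrows in $\K$.

\begin{lem}\label{lem:lower}
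$G\cR\subset\Coh(\J)$.
\end{lem}

\begin{proof}
Let $g\in\cR$. Since $Lg\boxslash g$, there is a map $r$ with $r\circ Lg=1$ and $gr=Rg$. For $j\in\J$ and $y\colon Vj\to g$, put
\[ \varphi(y)=r\circ(Ly\circ\sigma_j)_1. \]
Then $\varphi(y)\circ Vj=r\circ Lg\circ y_0=y_0$, and $g\varphi(y)=(\epsilon_g\circ Ly\circ\sigma_j)_1=y_1$. For $a\colon j'\to j$ in $\J$ we have $L(y\circ Va)\circ\sigma_{j'}=Ly\circ\sigma_j\circ Va$, so $\varphi$ is coherent. Thus $g\in\Coh(V\J)$, and $Gg\in\Coh(\J)$ by transposition.
\end{proof}

\begin{lem}\label{lem:upper}
$\Coh(\J)\subset\rlp{(V^{-1}\cL)}$.
\end{lem}

\begin{proof}
Let $i\in V^{-1}\cL$, and choose a cleavage $\sigma_i$. Let $\cP$ be the $\lambda$-filtered category of $\lambda$-presentable arrows $k$ equipped with a square $\pi_k\colon k\to i$. Then
\[ i=\colim_{k\in\cP}k,\qquad Vi=\colim_{k\in\cP}Vk,\qquad Hi=\colim_{k\in\cP}Hk. \]
Let $\cS$ be the category of objects $c\in\J$ equipped with a morphism of cloven maps $\pi_c\colon c\to i$. We will show that $i=\colim_{c\in\cS}c$ in $\K^\2$.

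This suffices. Indeed, suppose that $q$ has a lifting function $\varphi$, and let $x\colon i\to q$. By coherence the maps $\varphi(x\pi_c)$ form a cocone, which induces $d\colon\cod i\to\dom q$. The equations $di=x_0$ and $qd=x_1$ hold because they hold on each $\dom c$ and $\cod c$.

\smallskip\noindent
\emph{Claim. Given $k\in\cP$, objects $c_1,\dots,c_m\in\cS$ with $m\ge0$, and morphisms $b_l\colon c_l\to k$ in $\cP$, there are $c\in\cS$ and a morphism $k\to c$ in $\cP$ such that each composite $c_l\to c$ is a morphism in $\cS$.}
\smallskip

To prove the claim, we construct a chain $k_0\xrightarrow{t_0}k_1\xrightarrow{t_1}\cdots$ in $\cP$, with structure maps $\pi_n\colon k_n\to i$, and morphisms $s_n\colon Vk_n\to Hk_{n+1}$ such that
\begin{enumerate}
\item $H\pi_{n+1}\circ s_n=\sigma_i\circ V\pi_n$;
\item $\epsilon\circ s_n=Vt_n$;
\item $s_n\circ Vt_{n-1}=Ht_n\circ s_{n-1}$ if $n\ge1$.
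\end{enumerate}
Begin with $k_0=\coprod_l c_l$ and $k_1=k$. Let $t_0$ have components $b_l$, and let $s_0$ have components $Hb_l\circ\sigma_{c_l}$. Then (1) and (2) hold for $n=0$.

Now let $n\geq1$. As $Vk_n$ is $\lambda$-presentable, $\sigma_i\circ V\pi_n$ factors through $Hk_{n+1}$ for some $k_{n+1}\in\cP$, which we may take to receive a morphism $t_n$ from $k_n$. This gives $s_n$ satisfying (1). By (1), the two sides of (2) both become $V\pi_n$ after composition with $V\pi_{n+1}$, and the two sides of (3) both become $\sigma_i\circ V\pi_{n-1}$ after composition with $H\pi_{n+1}$. Their domains are $\lambda$-presentable, so (2) and (3) hold once $k_{n+1}$ is replaced by a later object of $\cP$.

Put $c=\colim_n k_n$, which lies in $\cP$ because $\lambda$ is uncountable. By (3), the composites $Vk_n\to Hk_{n+1}\to Hc$ induce a morphism
\[ \sigma_c\colon Vc=\colim_n Vk_n\longrightarrow Hc. \]
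It is a cleavage by (2), and $\pi_c$ is a morphism of cloven maps by (1). Each $c_l\to c$ is a morphism of cloven maps by the definition of $s_0$. This proves the claim.

The case $m=0$ shows that each $k\in\cP$ maps to an object of $\cS$. Given two such maps $k\to c_1$ and $k\to c_2$, apply the case $m=2$ to the pushout $c_1\sqcup_k c_2\in\cP$. We obtain morphisms $c_1\to c\leftarrow c_2$ in $\cS$ that agree on $k$. So for each $k$ the comma category of maps from $k$ to objects of $\cS$ is nonempty and connected. That is, the forgetful functor $\cS\to\cP$ is final \cite[\S IX.3]{maclane}, and therefore $\colim_{c\in\cS}c=\colim_{k\in\cP}k=i$.
\end{proof}

\subsection{Induction along an adjunction}\label{ssec:induction}

\begin{thm}\label{thm:induction}
Let $(\cL,\cR)$ be an accessible weak factorization system on $\M$, and let $\K$ and $\C$ be locally presentable. Then $(\cL,\cR)$ can be left-induced along any left adjoint $V\colon\K\to\M$ and right-induced along any right adjoint $U\colon\C\to\M$. The induced systems are accessible, with factorizations given by Proposition \ref{prop:soa}.
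\end{thm}

\begin{proof}
For left induction, let $(L',R')$ be the factorization obtained by applying Proposition \ref{prop:soa} to the category $\J$ of \S\ref{ssec:cloven}. By Lemmas \ref{lem:lower} and \ref{lem:upper},
\[ L'f\in\llp{\Coh(\J)}\subset\llp{(G\cR)}=V^{-1}\cL\qquad\text{and}\qquad R'f\in\Coh(\J)\subset\rlp{(V^{-1}\cL)}. \]

For right induction, form $\J$ with $V=\mathrm{id}_\M$. The two lemmas now read $\cR\subset\Coh(\J)\subset\rlp{\cL}=\cR$. By \eqref{eq:transpose} we get $\Coh(F\J)=U^{-1}\cR$, and Proposition \ref{prop:soa} applied to $F\J$ gives the required factorization.
\end{proof}

\begin{cor}\label{cor:main}
The Acyclicity Theorem holds.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:induction} to $(\Cof\cap\WE,\Fib)$ and to $(\Cof,\Fib\cap\WE)$. Statements (1) and (2) then follow from Proposition \ref{prop:reduction}, and the induced model structures are accessible. Their factorizations are those of Proposition \ref{prop:soa}, which are shown to be algebraic in the addendum.
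\end{proof}

\begin{rmk}
The error identified in \cite{gkr} arises because a left map need not be a coalgebra for the comonad of an algebraic weak factorization system, but only a retract of one. It has no counterpart here, since every map in $V^{-1}\cL$ has a cleavage.
\end{rmk}

\section*{Addendum}

We check that the factorizations above are accessible in the algebraic sense of \cite{hkrs}. The result is part of \cite[Theorem 4.4]{garner}. The method of proof, composing lifting functions, is also due to Garner; see \cite{riehl, bourke-garner}.

An \emph{algebraic weak factorization system} is a functorial factorization with natural maps $\delta_f\colon Ef\to ELf$ and $\mu_f\colon ERf\to Ef$ such that $L$ is a comonad with counit $(1,Rf)$ and comultiplication $(1,\delta_f)$, $R$ is a monad with unit $(Lf,1)$ and multiplication $(\mu_f,1)$, and $(\delta,\mu)\colon LR\Rightarrow RL$ is a distributive law. In components, the comonad axioms are
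\[ \delta_f\, Lf=LLf,\qquad RLf\,\delta_f=1=E(1,Rf)\,\delta_f,\qquad \delta_{Lf}\,\delta_f=E(1,\delta_f)\,\delta_f. \]
Given these and the monad axioms, the distributive law amounts to the one further equation
\[ \delta_f\,\mu_f=\mu_{Lf}\,E(\delta_f,\mu_f)\,\delta_{Rf}. \]
The underlying weak factorization system consists of the retracts of the maps $Lf$ and the retracts of the maps $Rf$. By the retract argument, it coincides with any weak factorization system whose classes contain all the $Lf$ and all the $Rf$, respectively. So the following is all that remains.

\begin{addprop}
The factorization of Proposition \ref{prop:soa} extends to an algebraic weak factorization system.
\end{addprop}

\begin{proof}
Call a square $z\colon(q,\psi)\to(q',\psi')$ between maps with lifting functions \emph{strict} if $z_0\psi(x)=\psi'(zx)$ for all $x$. Each square $R(a,b)$ is strict by construction. Taking $w=v\circ Rf$ in \eqref{eq:solution} shows that any square $(u,v)\colon f\to q$ factors through $(Lf,1)\colon f\to Rf$ by a unique strict square $(d,v)\colon Rf\to q$. Thus $Rf$ is the free map with lifting function on $f$. It follows that $R$ is a monad, whose multiplication $(\mu_f,1)$ is the strict square with $\mu_f\,LRf=1$.

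If $p$ and $q$ are composable maps with lifting functions $\psi_p$ and $\psi_q$, let $p\bullet q$ denote $pq$ with the lifting function
\[ (x_0,x_1)\longmapsto\psi_q\big(x_0,\psi_p(qx_0,x_1)\big). \]
From this formula we see that $\bullet$ is associative, and that identity maps, with their unique lifting functions, are units. Moreover, strict squares $(a,b)\colon q\to q'$ and $(b,c)\colon p\to p'$ stack to a strict square $(a,c)\colon p\bullet q\to p'\bullet q'$. Any square into an identity map is strict.

Define $(\delta_f,1)\colon Rf\to Rf\bullet RLf$ to be the strict square with $\delta_f\,Lf=LLf$. Each map in the first column below is the top of a strict square, obtained by stacking the two strict squares to its right. Here $(a,b)\colon f\to g$ is arbitrary.
\[
\begin{array}{l|l|l|l}
\text{map}&\text{strict square}&\text{upper}&\text{lower}\\ \hline
RLf & Rf\bullet RLf\to Rf & (RLf,1) & \mathrm{id}\\
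E(1,Rf) & Rf\bullet RLf\to Rf & R(1,Rf) & (Rf,1)\\
EL(a,b) & Rf\bullet RLf\to Rg\bullet RLg & RL(a,b) & R(a,b)\\
\delta_{Lf} & Rf\bullet RLf\to Rf\bullet RLf\bullet RLLf & (\delta_{Lf},1) & \mathrm{id}\\
E(1,\delta_f) & Rf\bullet RLf\to Rf\bullet RLf\bullet RLLf & R(1,\delta_f) & (\delta_f,1)\\
E(\delta_f,\mu_f) & RRf\bullet RLRf\to Rf\bullet RRLf & R(\delta_f,\mu_f) & (\mu_f,1)\\
\mu_{Lf} & Rf\bullet RRLf\to Rf\bullet RLf & (\mu_{Lf},1) & \mathrm{id}
\end{array}
\]
Consequently the naturality of $\delta$, and each of the remaining axioms, compares two parallel strict squares out of $Rf$ or $RRf$ with the same bottom map. By freeness, it is enough to compare their tops after composing with $Lf$ or $LRf$:
\begin{gather*}
RLf\,\delta_f\,Lf=Lf=E(1,Rf)\,\delta_f\,Lf,\\
EL(a,b)\,\delta_f\,Lf=LLg\;a=\delta_g\,E(a,b)\,Lf,\\
\delta_{Lf}\,\delta_f\,Lf=LLLf=E(1,\delta_f)\,\delta_f\,Lf,\\
\mu_{Lf}\,E(\delta_f,\mu_f)\,\delta_{Rf}\,LRf=\mu_{Lf}\,LRLf\,\delta_f=\delta_f=\delta_f\,\mu_f\,LRf.
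\end{gather*}
The first line gives $RLf\,\delta_f=1=\mu_f\,LRf$, so $(\delta_f,\mu_f)\colon LRf\to RLf$ is a commutative square, as the sixth row of the table and the last line require.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adamek-rosicky} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{bird} G.~J.~Bird, \emph{Limits in 2-categories of locally-presented categories}, Ph.D. thesis, University of Sydney, 1984.

\bibitem{bourke-garner} J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems I: accessible AWFS}, J. Pure Appl. Algebra \textbf{220} (2016), 108--147.

\bibitem{garner} R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures \textbf{17} (2009), 247--285.

\bibitem{gkr} R.~Garner, M.~K\k{e}dziorek, and E.~Riehl, \emph{Lifting accessible model structures}, J. Topol. \textbf{13} (2020), 59--76.

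\bibitem{henry} S.~Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem{hkrs} K.~Hess, M.~K\k{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

\bibitem{joyal-street} A.~Joyal and R.~Street, \emph{Pullbacks equivalent to pseudopullbacks}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{34} (1993), 153--156.

\bibitem{kelly} G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980), 1--83.

\bibitem{maclane} S.~Mac Lane, \emph{Categories for the working mathematician}, second ed., Springer, 1998.

\bibitem{makkai-pare} M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

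\bibitem{makkai-rosicky} M.~Makkai and J.~Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra \textbf{218} (2014), 1652--1664.

\bibitem{positselski} L.~Positselski, \emph{Notes on limits of accessible categories}, arXiv:2310.16773.

\bibitem{riehl} E.~Riehl, \emph{Algebraic model structures}, New York J. Math. \textbf{17} (2011), 173--231.

\bibitem{rosicky} J.~Rosick\'y, \emph{Accessible model categories}, Appl. Categ. Structures \textbf{25} (2017), 187--196.

\end{thebibliography}

\end{document}
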